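# Index growth in $\mathbb S^4$ and $\mathbb B^4$ by Rolle's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto, Schulz and Wiygul proved that the Morse index grows at least linearly along Hsiang's minimal hypersurfaces in $\mathbb S^4$ and along a sequence of free boundary minimal solid tori in $\mathbb B^4$. We give a short proof of both theorems. It uses one Wronskian identity, Rolle's theorem and integration by parts on an interval. In the free boundary case it also shows that their lower bound for the equivariant index is an equality.

## 1. Introduction

Let $G=\mathrm O(2)\times\mathrm O(2)$ act on $\mathbb R^4=\mathbb C\times\mathbb C$, and on $\mathbb S^4\subset\mathbb C\times\mathbb C\times\mathbb R$ fixing the last coordinate. In either space put
$$C=\{(x^1)^2+(x^2)^2=(x^3)^2+(x^4)^2\}.$$
The theorems concern the following hypersurfaces.

* **Hsiang [H].** For each $m\ge2$ there is a closed embedded $G$-invariant minimal hypersurface $H_m\subset\mathbb S^4$ that contains exactly two circular orbits and whose intersection with $C$ consists of $m$ tori. It is homeomorphic to $\mathbb S^3$ for odd $m$ and to $\mathbb S^2\times\mathbb S^1$ for even $m$.
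* **Alencar [A].** There is a complete embedded $G$-invariant minimal hypersurface $A\subset\mathbb R^4\setminus\{0\}$, homeomorphic to $\mathbb R^2\times\mathbb S^1$, that contains exactly one circular orbit and meets $C$ outside every compact set.

Write $\nu$ for the unit normal and $V$ for the squared norm of the second fundamental form. The Jacobi operator of $H_m$ is $J=\Delta+V+3$. We call $\lambda$ an eigenvalue if $Ju=-\lambda u$ for some $u\ne0$.

**Theorem 1.** *Let $m\ge2$.*

1. *On $G$-invariant functions on $H_m$, the operator $J$ has exactly $m-1$ eigenvalues strictly less than $-3$, counted with multiplicity, and $-3$ is an eigenvalue of multiplicity one.*
2. *The Morse index of $H_m$ is at least $m+4$.*

**Theorem 2.** *The radii of the origin-centred spheres that $A$ meets orthogonally form a sequence $r_1<r_2<\dots\to\infty$. For each $\ell\ge1$,*
$$A_\ell=r_\ell^{-1}\bigl(A\cap\{|x|\le r_\ell\}\bigr)$$
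*is a free boundary minimal solid torus in $\mathbb B^4$. Its $G$-equivariant Morse index is exactly $\ell$, and its $G$-equivariant nullity is zero.*

### Previous results

The solid tori $A_\ell$ are due to Freidin, Gulian and McGrath [FGM]. Carlotto, Schulz and Wiygul proved Theorem 1, and the bound "at least $\ell$" in Theorem 2 [CSW, Theorems 3.11 and 4.5]. These are the main theorems of their paper, and I know of no other proof of them. As they note, compactness theorems show that the indices are unbounded but give no rate.

Their proof of Theorem 1 rests on an equivariant Montiel–Ros partition theorem, whose proof is taken from [CSW2], and on ten preliminary statements [CSW, 3.1–3.10]. It uses two different partitions of $H_m$, Dirichlet, Neumann and mixed problems on the pieces, and unique continuation. The free boundary case also uses a Dirichlet–Robin comparison theorem and a curvature analysis of the critical points of $|x|$.

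### What is new

The proof below uses none of those tools.

* The identity (3) replaces the geometric study of the nodal set. With it, the exact number of zeros follows from two applications of Rolle's theorem.
* One short lemma, proved in full, gives the upper and the lower eigenvalue bounds in both the sphere and the ball.
* The upper bound and the nullity statement in Theorem 2 go beyond [CSW]. Remark 4.6 of that paper notes that no upper bound is obtained there.

### Borrowed ideas

From [CSW] I take the functions $\nu^5$ and $\langle x,\nu\rangle$, the first of the two applications of Rolle's theorem, and the use of all five components of $\nu$ in Theorem 1(2). The lemma is a form of Sturm's oscillation theorem. Its proof uses Jacobi's substitution and the corner-rounding argument from the Morse index theorem [M, §15]. Perdomo [P1, P2] has used reduction to ordinary differential equations to study the index of other minimal hypersurfaces with this symmetry.

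## 2. The generating curve

Both kinds of hypersurface are obtained by rotating a curve:
$$x=\bigl(a(s)e^{i\alpha},\,b(s)e^{i\beta},\,z(s)\bigr).$$
For $H_m$ we have $s\in[0,L]$. For $A$ we have $s\in[0,\infty)$, and $z$ is omitted. The parameter $s$ is the intrinsic distance from a circular orbit, and $\gamma=(a,b,z)$ is a smooth unit-speed curve. Smooth invariant functions are smooth functions of $s$, up to the endpoints.

In the interior of the interval $a,b>0$. An endpoint corresponds to a circular orbit, so exactly one of $a,b$ vanishes there. Its derivative there is $\pm1$, since otherwise the hypersurface would be singular along that circle.

Put
$$w=ab,\qquad f=ab'-a'b.$$
Then **at each endpoint $w=0$ and $f\neq0$**. The induced metric is $ds^2+a^2d\alpha^2+b^2d\beta^2$, so the volume element is $w\,ds\,d\alpha\,d\beta$ and
$$\Delta=w^{-1}\partial_s\,w\,\partial_s+a^{-2}\partial_\alpha^2+b^{-2}\partial_\beta^2 .$$

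On $H_m$, write $\gamma\times\gamma'=(n_1,n_2,f)$. Then $\nu=(n_1e^{i\alpha},n_2e^{i\beta},f)$, so $f=\nu^5$. On $A$ we have $\nu=(b'e^{i\alpha},-a'e^{i\beta})$, so $f=\langle x,\nu\rangle$. In both cases $\nu$ commutes with $G$. Hence the equivariant normal variations are the fields $u\nu$ with $u$ invariant.

Every minimal hypersurface of $\mathbb S^4$ or $\mathbb R^4$ satisfies the standard identities
$$\Delta x=-cx,\qquad \Delta\nu=-V\nu, \tag{1}$$
with $c=3$ or $c=0$ respectively. The first says that the mean curvature vanishes, and the second then follows from the traced Codazzi equation. In $\mathbb R^4$ they give $\Delta\langle x,\nu\rangle=-V\langle x,\nu\rangle$, because the cross term $2\langle dx,d\nu\rangle$ is a multiple of the mean curvature. So in both cases
$$(wf')'+wVf=0. \tag{2}$$
This is a regular linear equation where $w>0$, and $f\ne0$ at the endpoints. Therefore **all zeros of $f$ are simple**.

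Finally, the first two complex components of $\Delta x=-cx$ read
$$(wa')'=b-cwa,\qquad (wb')'=a-cwb .$$
Since $(wf)'=a(wb')'-b(wa')'$, we obtain the key identity
$$\boxed{\,(wf)'=a^2-b^2.\,} \tag{3}$$
Its companion is the quotient rule, valid in the interior:
$$(b/a)'=f/a^2. \tag{4}$$

## 3. The index is the number of zeros

Let $\Sigma$ be either $H_m$, or the part $\{s\le L\}$ of $A$, where $L$ is a zero of $f$. In both cases $wf$ vanishes at $0$ and at $L$. For $\kappa\in\mathbb R$ put
$$Q(u,v)=\int_0^L w\,(u'v'-Vuv)\,ds-\kappa\,(wuv)(L).$$
Up to the factor $4\pi^2$, this is the form of $-\Delta-V$ on invariant functions on $\Sigma$. On $H_m$ the last term is zero. On the part of $A$ it corresponds to the Robin condition $u'(L)=\kappa u(L)$.

Let $E$ be the span of the invariant eigenfunctions of $Q$ with negative eigenvalue. These functions are smooth and $Q$ is negative definite on $E$. By the min–max principle, $\dim E$ is the largest dimension of a space of invariant $H^1$ functions on which $Q$ is negative definite.

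**Lemma.** *If $f$ has exactly $k$ zeros in $[0,L]$, then $\dim E=k$. Moreover, every smooth invariant solution of $\Delta u+Vu=0$ on $\Sigma$ is a multiple of $f$.*

*Proof.* Let $s_1,\dots,s_k$ be the zeros.

*Upper bound.* Suppose $u\in E$ vanishes at every $s_i$. The zeros of $f$ are simple, so $u=fh$ with $h$ smooth on $[0,L]$. By (2),
$$w\,(u'^2-Vu^2)=wf^2h'^2+(wff'h^2)'.$$
Since $wf$ vanishes at both ends, $Q(u,u)=\int_0^L wf^2h'^2\,ds\ge0$. Hence $u=0$. So the map $u\mapsto(u(s_1),\dots,u(s_k))$ is injective on $E$, and $\dim E\le k$.

*Lower bound.* Let $f_i$ equal $f$ on $[0,s_i]$ and $0$ elsewhere. It is Lipschitz and vanishes at $L$. For any Lipschitz function $v$ of $s$, integration by parts with (2) and $w(0)=0$ gives
$$Q(f_i,v)=(wf')(s_i)\,v(s_i).$$
In particular $Q(f_i,f_j)=0$ for all $i,j$. Since $(wf')(s_i)\ne0$, we can choose piecewise linear functions $v_1,\dots,v_k$ with $Q(f_i,v_j)=\delta_{ij}$. Then
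$$Q(f_i-\varepsilon v_i,\;f_j-\varepsilon v_j)=-2\varepsilon\,\delta_{ij}+\varepsilon^2Q(v_i,v_j).$$
This $k\times k$ matrix is negative definite for small $\varepsilon>0$. Lipschitz functions of $s$ lie in $H^1(\Sigma)$, so $\dim E\ge k$.

*Uniqueness.* If $u$ is a smooth solution of (2), then $w(u'f-uf')$ is constant. It vanishes at $s=0$. So the two solutions have zero Wronskian on $(0,L)$, and $u$ is a multiple of $f$. ∎

## 4. Proof of Theorem 1

**(1)** Let $k$ be the number of zeros of $f$. They all lie in $(0,L)$. By the definition of $H_m$, we have $a=b$ at exactly $m$ points, also in $(0,L)$. Apply Rolle's theorem twice.

* The function $b/a$ equals $1$ at $m$ points. By (4), $k\ge m-1$.
* The function $wf$ has $k+2$ zeros in $[0,L]$. By (3), $m\ge k+1$.

Hence $k=m-1$. The eigenvalues of $J$ are those of $Q$ lowered by $3$. By the Lemma, exactly $m-1$ invariant eigenvalues of $J$ lie below $-3$, and the invariant eigenspace for $-3$ is $\mathbb Rf$.

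**(2)** By (1), each component of $\nu$ satisfies $J\nu^i=3\nu^i$. We check that the five components are linearly independent.

Since $m\ge2$, the function $f$ has a zero. There $(n_1,n_2)$ is a unit vector orthogonal to $(a,b)$, and $a,b>0$, so $n_1n_2\ne0$. On the corresponding torus $\nu^5=0$, while $\nu^1,\dots,\nu^4$ are nonzero multiples of $\cos\alpha,\sin\alpha,\cos\beta,\sin\beta$. A linear relation can therefore involve only $\nu^5=f$, which is not identically zero.

So on the space of all functions, the eigenvalue $-3$ has multiplicity at least $5$. Together with the $m-1$ smaller eigenvalues found above, this gives Morse index at least $m+4$. ∎

## 5. Proof of Theorem 2

Let $r(s)=|x|$ on $A$. Since $\Delta x=0$, we have $\Delta r^2=6$, and so
$$w\,(r^2)'=6\int_0^s w>0\qquad\text{for } s>0.$$
Thus $r$ is strictly increasing. It tends to infinity because $A$ is unbounded. For $L>0$, the set $A\cap\{|x|\le r(L)\}$ is therefore the solid torus $\{s\le L\}$. It meets the sphere of radius $r(L)$ orthogonally exactly when $\langle x,\nu\rangle=f(L)=0$.

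Since $A$ meets $C$ outside every compact set, $b/a=1$ for arbitrarily large $s$. By (4) and Rolle's theorem, $f$ has arbitrarily large zeros. They are simple, so they form a sequence $0<s_1<s_2<\dots\to\infty$, and $r_\ell=r(s_\ell)$.

Take $L=s_\ell$ and $\kappa=1/r_\ell$. The second variation of area of $\Sigma=\{s\le L\}$, with free boundary on the sphere of radius $r_\ell$, is
$$\int_\Sigma\bigl(|\nabla u|^2-Vu^2\bigr)-\frac1{r_\ell}\int_{\partial\Sigma}u^2 .$$
For invariant $u$ this equals $4\pi^2Q(u,u)$. The function $f$ has exactly $\ell$ zeros in $[0,L]$, so the equivariant index is $\ell$ by the Lemma.

Also by the Lemma, an invariant eigenfunction with eigenvalue zero would be a nonzero multiple of $f$. But $f(L)=0\ne f'(L)$, so $f$ violates the Robin condition. Hence the equivariant nullity is zero. Rescaling $\Sigma$ to $A_\ell$ changes neither the index nor the nullity. ∎
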